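\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}

\title{Einstein metrics on products of spheres by direct shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siffert recently proved that each of
\[
S^5\times S^2,\qquad S^5\times S^3,\qquad
S^5\times S^4,\qquad S^7\times S^2
\]
admits infinitely many Einstein metrics
\[
dt^2+a(t)^2g_{S^p}+b(t)^2g_{S^p}+c(t)^2g_{S^q}
\]
that are neither Riemannian products nor two-summand B\"ohm metrics.
We give a short proof that treats the four cases at once.

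We shoot from a singular orbit to the orbit of maximal volume, where two
closing conditions must hold.  The initial data range over a trapezoid.
Along two opposite edges, the required signs of \(c'\) follow from a
symmetry and from a Sturm comparison.  Between the other two edges, the
number of zeros of \(a-b\) grows without bound.  The Poincar\'e--Miranda
theorem then gives infinitely many solutions.  No rates of convergence,
invariant manifolds or matching estimates are needed.
\end{abstract}

\section{Introduction}

\subsection{Geometric setting and main result}

Let \(p,q\ge2\), put \(D=2p+q\), and write \(g_{S^m}\) for the unit round
metric.  The group \(\SO(p+1)\times\SO(p+1)\times\SO(q+1)\) acts on
\(M=S^{2p+1}\times S^q\) with cohomogeneity one.  We look for Einstein
metrics among the invariant metrics
\begin{equation}\label{eq:ansatz}
g=dt^2+a(t)^2g_{S^p}+b(t)^2g_{S^p}+c(t)^2g_{S^q},
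\qquad 0<t<\ell,
\end{equation}
where \(a\) vanishes at \(t=0\), \(b\) vanishes at \(t=\ell\), and \(c\) is
positive throughout.  Our purpose is to give a short proof of the following
theorem of Siffert~\cite[Theorem~A]{Siffert}.

\begin{quote}
\textbf{Theorem A} (Existence and distinctness).
If \(p,q\ge2\) and \(D=2p+q\le8\), there is an infinite sequence of pairwise
non-isometric real-analytic cohomogeneity-one metrics \eqref{eq:ansatz} on
\(S^{2p+1}\times S^q\) with \(\Ric(g)=Dg\).  No member of the sequence is
isometric or homothetic to a Riemannian product or to a two-summand B\"ohm
metric.  The manifolds in question are
\[
S^5\times S^2,\qquad S^5\times S^3,\qquad
S^5\times S^4,\qquad S^7\times S^2.
\]
\end{quote}

The two-summand metrics are the \(\SO(m+1)\times\SO(l+1)\)-invariant Einstein
metrics on \(S^{m+1}\times S^l\) constructed by B\"ohm~\cite{Bohm1998} for
\(m,l\ge2\) and \(m+l\le8\).  Further doubly warped Einstein metrics, in
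dimensions ten and above, appear in the work of Nienhaus and
Wink~\cite{NienhausWink}, Wang~\cite{Wang} and Huang~\cite{Huang}.  With three
warping functions there are two shooting parameters and two closing
conditions.  The proof in \cite{Siffert}, which is the only earlier one we
know, handles them by matched asymptotic expansions.

\subsection{The two-edge mechanism}

We fix the size of the singular orbit and let the Einstein constant vary.
Thus we consider the solutions with \(a(0)=0\) and
\[
\Ric(g)=\lambda g,\qquad
\frac{p-1}{b(0)^2}=1,\qquad
\frac{q-1}{c(0)^2}=\gamma .
\]
For \(\lambda>0\), the mean curvature \(H\) of the orbits vanishes at exactly
one time \(T\).  The solution closes up by reflection if
\begin{equation}\label{eq:closing}
a(T)=b(T),\qquad c'(T)=0.
\end{equation}
Let \(\Theta(\lambda,\gamma)\) be the value at \(T\) of a continuous argument
of \((a-b)'+i(a-b)\).  If \(\Theta\in2\pi\mathbb Z\), then the first condition
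holds and \(a'(T)>b'(T)\).

Two lines in the parameter plane control the second condition.  On the line
\(\gamma=1\) the functions \(b\) and \(c\) are proportional, so \(H(T)=0\)
forces \(c'(T)<0\) wherever \(\Theta\in2\pi\mathbb Z\).  The line
\(\gamma=\lambda\) corresponds to products, with \(c\) constant.  We show that
slightly above it, on the line
\begin{equation}\label{eq:mu}
\gamma=\mu\lambda,\qquad \mu:=1+\frac1{2D},
\end{equation}
one always has \(c'(T)>0\).  A level set \(\Theta=2\pi k\) that joins these two
edges must therefore contain a solution of \eqref{eq:closing}; see
Figure~\ref{fig:trapezoid}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw[thick,fill=black!5] (0,0)--(6,1.9)--(6,3.5)--(0,3.5)--cycle;
\draw[dashed,thick] (1.5,0.475) .. controls (2.0,1.5) and (1.2,2.5) .. (1.7,3.5);
\node[right] at (1.7,2.3) {\(\Theta=2\pi k\)};
\node[above] at (3,3.5) {\(\gamma=1\): \(c'(T)<0\) where \(\Theta=2\pi k\)};
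\node[below right] at (2.6,0.8) {\(\gamma=\mu\lambda\): \(c'(T)>0\)};
\node[left,align=center] at (0,1.75) {\(\lambda=0\)\\ \(\Theta\to\infty\)};
\node[right,align=center] at (6,2.7) {\(\lambda=\frac12\)\\ \(\Theta\) bounded};
\end{tikzpicture}
\caption{The shooting parameters.  The dashed level set is schematic.}
\label{fig:trapezoid}
\end{figure}

\subsection{Why the Ricci-flat edge produces infinitely many metrics}

In suitable variables the solutions depend continuously on
\((\lambda,\gamma)\) up to the whole edge \(\lambda=0\), including the corner
\(\gamma=0\) at which the third factor becomes flat.  Each solution on this
edge is Ricci-flat and approaches a cone whose link has dimension \(n=D\), or
\(n=2p\) at the corner.  Since
\[
(n-1)(n-9)<0,
\]
the function \(a-b\) then has infinitely many zeros.  By compactness of the
edge, \(\Theta\to\infty\) uniformly as \(\lambda\to0\), so every large \(k\)
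can be used.  The hypothesis \(D\le8\) enters only here.

\subsection{Why is no matching needed?}

In our coordinates, Siffert works in the region \(\gamma\ge1\).  One of her
signs comes from \(\gamma=1\) and the other from the limit
\(\gamma\to\infty\), and both are read off from the asymptotic amplitudes of
Ricci-flat solutions.  This requires a passage past a saddle point, a transfer
of the amplitudes along the sine cone, and weighted \(C^1\) estimates that
compare this model with the Einstein equations.  In the region \(\gamma\le1\)
both signs can be found for the exact solutions, and all three steps
disappear.  Our metrics consequently arise from different initial data than
hers.  She also obtains the asymptotic size of the singular orbits along her
sequence.  That is not part of Theorem~A, and we do not reprove it.

Several ingredients are taken from earlier work.  From \cite{Siffert} come the
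closing conditions \eqref{eq:closing}, the plan of solving one by a phase and
the other by a sign change, the use of the line \(\gamma=1\), and the use of the
kernel of the curvature operator to distinguish the metrics.  Shooting to the
orbit of maximal volume, convergence to the cone by a Lyapunov function, and
oscillation in low dimensions are B\"ohm's ideas \cite{Bohm1998,Bohm1999}.
Winding angles are used for the two-summand problem in \cite{NienhausWink}.
What we add is the comparison on the edge \eqref{eq:mu} and the resulting choice
of a compact parameter region.  Apart from the warped-product curvature
formulas and textbook facts, the only result we use without proof is the
Poincar\'e--Miranda theorem.

Sections~\ref{sec:local} and~\ref{sec:setting} construct the solutions and the
angle \(\Theta\).  Section~\ref{sec:RF} treats the Ricci-flat edge and
Section~\ref{sec:signs} the two signs.  Sections~\ref{sec:reflection}
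and~\ref{sec:existence} produce the compact metrics, and
Section~\ref{sec:distinct} tells them apart.

\section{Singular-orbit initial-value theory}\label{sec:local}

We write the Einstein equations as a polynomial system and solve it near
\(t=0\).  What we need later is a family of solutions that is continuous on the
closed square \(0\le\lambda,\gamma\le1\).

\subsection{The equations}

Put \((f_1,f_2,f_3)=(a,b,c)\), \((d_1,d_2,d_3)=(p,p,q)\), and
\[
x_i=\frac{f_i'}{f_i},\qquad
r_i=\frac{d_i-1}{f_i^2},\qquad
H=\sum d_ix_i,\qquad
|L|^2=\sum d_ix_i^2 .
\]
Let \(E_i\) be the tangent space of the \(i\)-th sphere.  The curvature operator
of \eqref{eq:ansatz} acts by the scalars
\begin{equation}\label{eq:curvature}
-\frac{f_i''}{f_i}\ \text{ on }\partial_t\wedge E_i,\qquad
\frac{1-(f_i')^2}{f_i^2}\ \text{ on }\Lambda^2E_i,\qquad
-x_ix_j\ \text{ on }E_i\wedge E_j\quad(i\ne j).
\end{equation}
Taking traces, we see that \(\Ric(g)=\lambda g\) amounts to the system
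\begin{equation}\label{eq:system}
x_i'+Hx_i=r_i-\lambda,\qquad r_i'=-2x_ir_i\qquad(i=1,2,3),
\end{equation}
together with the radial equation
\begin{equation}\label{eq:radial}
H'=-|L|^2-\lambda .
\end{equation}
The system \eqref{eq:system} also makes sense when \(r_3\equiv0\).

\subsection{The local Einstein family}

For \(\gamma>0\), local existence is a case of the theorem of Eschenburg and
Wang~\cite{EschenburgWang}.  We include a direct proof, which covers
\(\gamma=0\) as well.

\begin{proposition}[Local solutions]\label{prop:local}
There is \(\delta>0\) such that, for every \((\lambda,\gamma)\in[0,1]^2\), the
system \eqref{eq:system} has a solution on \((0,\delta)\) of the form
\begin{equation}\label{eq:y}
\begin{aligned}
x_1&=t^{-1}+y_1', & x_2&=y_2', & x_3&=y_3',\\
r_1&=(p-1)t^{-2}e^{-2y_1},\qquad & r_2&=e^{-2y_2},\qquad & r_3&=\gamma e^{-2y_3}.
\end{aligned}
\end{equation}
Here the \(y_i\) are even real-analytic functions on \((-\delta,\delta)\) with
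\(y_i(0)=0\), and \(y_i,y_i'\) are continuous in \((t,\lambda,\gamma)\).
Moreover,
\begin{equation}\label{eq:initial}
x_2'(0)=\frac{1-\lambda}{p+1},\qquad
x_3'(0)=\frac{\gamma-\lambda}{p+1},
\end{equation}
and \(y_2=y_3\) if \(\gamma=1\).
\end{proposition}

\begin{proof}
Set \(\eta_i=y_i/t\), \(z_i=y_i'\) and \(S=\sum d_iz_i\), so that \(H=p/t+S\).
The equations become
\begin{align*}
t\eta_i'+\eta_i-z_i&=0\qquad(i=1,2,3),\\
tz_1'+pz_1+S+2(p-1)\eta_1
&=t\Bigl((p-1)\frac{e^{-2t\eta_1}-1+2t\eta_1}{t^2}-\lambda-Sz_1\Bigr),\\
tz_2'+pz_2&=t\bigl(e^{-2t\eta_2}-\lambda-Sz_2\bigr),\\
tz_3'+pz_3&=t\bigl(\gamma e^{-2t\eta_3}-\lambda-Sz_3\bigr).
\end{align*}
For \(\xi=(\eta_1,z_1,\eta_2,z_2,\eta_3,z_3)\) this reads
\(t\xi'+A\xi=tF(t,\xi)\), where \(F\) is entire in \((t,\xi,\lambda,\gamma)\)
and \(F(-t,-\xi)=F(t,\xi)\).  The constant matrix \(A\) is block triangular,
with diagonal blocks
\[
\begin{pmatrix}1&-1\\2p-2&2p\end{pmatrix},\qquad
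\begin{pmatrix}1&-1\\0&p\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\0&p\end{pmatrix}.
\]
Its eigenvalues \(2,\,2p-1,\,1,\,p\) are positive, so \(s^A\) is bounded for
\(0<s\le1\).

Consider the odd holomorphic maps \(\xi\) on the disc \(|t|<\delta\) that are
real on the real axis and satisfy \(\sup|\xi|\le1\).  For small \(\delta\), the
operator
\[
(\mathcal T\xi)(t)=t\int_0^1s^AF\bigl(st,\xi(st)\bigr)\,ds
\]
is a contraction of this complete metric space, uniformly in
\((\lambda,\gamma)\in[0,1]^2\).  Its fixed point depends continuously on the
parameters and satisfies \((t^A\xi)'=t^AF\), which is the required equation.
If \(\gamma=1\), then \(\mathcal T\) preserves the closed condition
\((\eta_2,z_2)=(\eta_3,z_3)\), so the fixed point satisfies it.  Finally,
\eqref{eq:initial} follows by comparing the coefficients of \(t\) in the
equations for \(z_2\) and \(z_3\).
\end{proof}

From now on, \emph{the solution with parameters \((\lambda,\gamma)\)} is the
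maximal extension of this solution of \eqref{eq:system}.  It is real analytic,
and it depends continuously on the parameters on compact time intervals.  The
functions \(y_i\) extend with it, and \eqref{eq:y} remains valid.  The radii are
\begin{equation}\label{eq:radii}
a=te^{y_1},\qquad b=\sqrt{p-1}\,e^{y_2},\qquad
c=\sqrt{(q-1)/\gamma}\;e^{y_3},
\end{equation}
where \(c\) is defined only for \(\gamma>0\).  For all parameters we put
\[
v=t^p\exp\Bigl(\sum d_iy_i\Bigr),\qquad \zeta=\log\frac ab .
\]
Thus \(v'=Hv\), \(v\sim t^p\) as \(t\to0\), and \(\zeta'=x_1-x_2\).

\section{Analytic setting}\label{sec:setting}

This section introduces the two quantities on which the shooting argument is
based: the time \(T\) at which we stop, and the angle \(\Theta\) that counts the
zeros of \(a-b\) up to that time.

\subsection{Mean curvature and the orbit of maximal volume}

\begin{lemma}[Radial equation and constraint]\label{lem:constraint}
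Every solution in the family satisfies \eqref{eq:radial} and
\begin{equation}\label{eq:constraint}
|L|^2+\sum d_ir_i=H^2+(D-1)\lambda .
\end{equation}
In particular, \(\Ric(g)=\lambda g\) when \(\gamma>0\).
\end{lemma}

\begin{proof}
Let \(P\) be the right side of \eqref{eq:constraint} minus the left side.  From
\eqref{eq:system},
\[
H'=-|L|^2-\lambda-P,\qquad
\Bigl(|L|^2+\sum d_ir_i\Bigr)'=-2H\bigl(|L|^2+\lambda\bigr).
\]
Hence \(P'=-2HP\), and \(v^2P\) is constant.  Since \(v^2P=O(t^{2p-2})\) as
\(t\to0\), we get \(P\equiv0\).
\end{proof}

\begin{lemma}[The stopping time]\label{lem:T}
If \(\lambda=0\), the solution exists for all \(t>0\) and has \(H>0\).  If
\(\lambda>0\), then \(H\) has exactly one zero \(T\), and \(T\) is continuous in
\((\lambda,\gamma)\).
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, \(H\) decreases from \(+\infty\).  Since \(r_i\ge0\), the
constraint \eqref{eq:constraint} bounds all \(x_i\) and \(r_i\) for
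\(t\ge\delta/2\) as long as \(H>0\).  So either \(H\) has a zero, or the solution
is global with \(H>0\).  For \(\lambda=0\), the inequality \(H^2\ge pr_1>0\)
excludes the first case.  For \(\lambda>0\), the inequality \(H'\le-\lambda\)
excludes the second.  It also shows that the zero is unique and transverse,
and hence continuous in the parameters.
\end{proof}

\subsection{The winding angle}

Put \(u=a-b\), so that \(u(0)=-\sqrt{p-1}\) and \(u'(0)=1\).  The functions
\(u\) and \(u'\) have no common zero.  Indeed, at such a point
\((x_1,r_1)=(x_2,r_2)\).  Since \eqref{eq:system} is symmetric in the indices
\(1\) and \(2\), uniqueness would then give \(u\equiv0\).  We can therefore
define a Pr\"ufer angle \(\theta\), continuous in \((t,\lambda,\gamma)\), by
\[
u'+iu=|u'+iu|\,e^{i\theta},\qquad -\frac\pi2<\theta(0)<0 .
\]
The zeros of \(u\) are the times at which \(\theta\in\pi\mathbb Z\), and at
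these times
\begin{equation}\label{eq:upward}
\theta'=\frac{(u')^2-uu''}{(u')^2+u^2}=1 .
\end{equation}
Thus \(\theta\) meets each multiple of \(\pi\) at most once, and stays above it
afterwards.  By Lemma~\ref{lem:T}, the function
\[
\Theta(\lambda,\gamma)=\theta(T)
\]
is continuous on \((0,1]\times[0,1]\).  Since \(\zeta'=u'/a\) at a zero of
\(u\),
\begin{equation}\label{eq:level}
\Theta\in2\pi\mathbb Z
\quad\Longrightarrow\quad
a(T)=b(T)\ \text{ and }\ \zeta'(T)>0 .
\end{equation}

\section{The Ricci-flat edge}\label{sec:RF}

We now show that \(\Theta\) is large when \(\lambda\) is small.  It is enough to
study each Ricci-flat solution separately, because uniformity follows from
compactness.  In this section \(n=D\) if \(\gamma>0\), and \(n=2p\) if
\(\gamma=0\).

\subsection{Convergence to a cone}

The next lemma goes back to B\"ohm~\cite{Bohm1998,Bohm1999}.  As in
\cite{Siffert}, we prove it in normalized variables of the kind used by Dancer
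and Wang~\cite{DancerWang}.

\begin{lemma}[Conical limit]\label{lem:cone}
Let \(\lambda=0\) and \(\gamma\in[0,1]\).  As \(t\to\infty\),
\[
tH\to n,\qquad t^2r_1\to n-1,\qquad t^2r_2\to n-1 .
\]
\end{lemma}

\begin{proof}
If \(\gamma=0\), then \(r_3\equiv0\) and \((vx_3)'=0\), so \(x_3\equiv0\).  In
that case we omit the index \(3\) below.  In both cases \(\sum d_i=n\) and all
remaining \(r_i\) are positive.  Put
\[
X_i=\frac{x_i}H,\qquad Y_i=\frac{r_i}{H^2}>0,\qquad G=\sum d_iX_i^2 .
\]
The definition of \(H\), \eqref{eq:constraint} and \eqref{eq:radial} give
\[
\sum d_iX_i=1,\qquad G+\sum d_iY_i=1,\qquad (1/H)'=G\le1 .
\]
So \((X,Y)\) is bounded, \(H\ge1/t\), and \(s=\log v\) increases to infinity.
In the time \(s\), the system \eqref{eq:system} becomes
\[
\dot X_i=(G-1)X_i+Y_i,\qquad \dot Y_i=2(G-X_i)Y_i .
\]
The function \(V=\prod Y_i^{d_i}\) satisfies
\[
\dot V=2(nG-1)V=2nV\sum d_i\Bigl(X_i-\frac1n\Bigr)^2\ge0 .
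\]
Hence \(V\) is a positive constant on the \(\omega\)-limit set of the orbit.
This set is invariant, so on it \(X_i\equiv1/n\).  Then \(\dot X_i=0\) gives
\(Y_i=(n-1)/n^2\).  The orbit therefore converges to this single point.  It
follows that \((1/H)'\to1/n\), whence \(tH\to n\) and
\(t^2r_i=(tH)^2Y_i\to n-1\).
\end{proof}

\subsection{Oscillation and uniform winding}

\begin{lemma}[Oscillation]\label{lem:oscillation}
Let \(D\le8\), \(\lambda=0\) and \(\gamma\in[0,1]\).  Then
\(\theta(t)\to\infty\) as \(t\to\infty\).
\end{lemma}

\begin{proof}
By \eqref{eq:upward}, it suffices to show that \(\zeta\) has arbitrarily large
zeros.  Suppose that \(\zeta\ne0\) for all large \(t\).  Subtracting the
equations for \(x_1\) and \(x_2\), and using \(r_2=r_1e^{2\zeta}\), we find
\[
\zeta''+H\zeta'+K\zeta=0,\qquad K=r_1\frac{e^{2\zeta}-1}{\zeta}.
\]
Lemma~\ref{lem:cone} gives \(\zeta\to0\) and \(t^2K\to2(n-1)\).  The function
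\(\psi=t\zeta'/\zeta\) solves
\[
-t\psi'=\psi^2+(tH-1)\psi+t^2K .
\]
The coefficients on the right converge to those of
\(\psi^2+(n-1)\psi+2(n-1)\).  The discriminant \((n-1)(n-9)\) of this polynomial
is negative, since \(4\le n\le8\).  So there is \(\nu>0\) such that the right
side is at least \(\nu(1+\psi^2)\) for large \(t\).  Then
\((\arctan\psi)'\le-\nu/t\), which is impossible for a bounded function.
\end{proof}

\begin{proposition}[Uniform winding]\label{prop:winding}
If \(D\le8\), then \(\Theta(\lambda,\gamma)\to\infty\) as
\(\lambda\downarrow0\), uniformly in \(\gamma\in[0,1]\).
\end{proposition}

\begin{proof}
Otherwise there are \(m\in\mathbb N\) and a sequence
\((\lambda_j,\gamma_j)\to(0,\gamma)\) with \(\lambda_j>0\) and
\(\Theta(\lambda_j,\gamma_j)\le m\pi\).  By Lemmas~\ref{lem:T}
and~\ref{lem:oscillation}, the solution with parameters \((0,\gamma)\) has a time
\(t_0\) with
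\[
H(t_0)>0,\qquad \theta(t_0)>m\pi .
\]
For large \(j\), the solution with parameters \((\lambda_j,\gamma_j)\) exists up
to \(t_0\) and satisfies the same two inequalities.  The first gives \(T>t_0\).
The second and \eqref{eq:upward} then give \(\theta(T)>m\pi\), a contradiction.
\end{proof}

\section{The two signs}\label{sec:signs}

We turn to the second closing condition, \(x_3(T)=0\).  The two results of this
section concern the exact Einstein solutions, and neither requires \(\lambda\)
to be small.

\begin{lemma}[The balanced edge]\label{lem:top}
If \(\lambda>0\) and \(\gamma=1\), then
\[
x_3(T)=-\frac pD\,\zeta'(T).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local} and analyticity, \(x_2\equiv x_3\).  Hence
\(H=p\zeta'+Dx_3\), and \(H(T)=0\).
\end{proof}

The next statement says that if \(c\) starts slightly below its product value,
then it has no time to reach a maximum before \(H\) vanishes.  Recall that
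\(\mu=1+\frac1{2D}\).

\begin{proposition}[The edge next to the products]\label{prop:bottom}
If \(0<\lambda<\gamma\le\mu\lambda\), then \(x_3>0\) on \((0,T]\).
\end{proposition}

\begin{proof}
Put \(\omega=\sqrt{\lambda/D}\).  By \eqref{eq:radial} and Cauchy--Schwarz,
\(H'\le-H^2/D-D\omega^2\), that is,
\[
\Bigl(\arctan\frac{H}{D\omega}\Bigr)'\le-\omega .
\]
Integrating from \(t\in(0,T)\) to \(T\) gives
\begin{equation}\label{eq:Hlower}
0<\omega(T-t)<\frac\pi2,\qquad H(t)\ge D\omega\tan\bigl(\omega(T-t)\bigr).
\end{equation}

Write \(z=x_3\).  Differentiating \(z'+Hz=r_3-\lambda\) shows that
\[
\mathcal Lz=0,\qquad\text{where}\quad
\mathcal L=\frac{d^2}{dt^2}+H\frac d{dt}+H'+2r_3 .
\]
We compare \(z\) with \(h(t)=\sin(\omega(T-t))\).  On \((0,T)\) we have \(h>0\)
and \(Hh'\le-\lambda h\) by \eqref{eq:Hlower}.  Also \(h''=-(\lambda/D)h\) and
\(H'\le-\lambda\).  Therefore
\begin{equation}\label{eq:super}
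\mathcal Lh\le\Bigl(-\frac\lambda D-2\lambda+2r_3\Bigr)h=2(r_3-\mu\lambda)h .
\end{equation}

Since \(z(0)=0\), \eqref{eq:initial} shows that \(z>0\) for small \(t>0\).
Suppose that \(z\) has a first zero \(t_1\in(0,T]\).  On \((0,t_1)\) we have
\(r_3'=-2zr_3<0\), so \(r_3<\gamma\le\mu\lambda\), and \(\mathcal Lh<0\) by
\eqref{eq:super}.  The Wronskian \(W=v(z'h-zh')\) thus satisfies
\[
W(0)=0,\qquad W'=v\,(h\,\mathcal Lz-z\,\mathcal Lh)>0\quad\text{on }(0,t_1).
\]
But \(W(t_1)=v(t_1)z'(t_1)h(t_1)\le0\), a contradiction.
\end{proof}

\section{Reflection, smoothness, and topology}\label{sec:reflection}

Before solving the closing conditions, we check that they produce a metric on
the right manifold.  The reflection is the one used in \cite{Siffert}.

\begin{lemma}[Closing by reflection]\label{lem:reflection}
Let \(\lambda,\gamma>0\), and suppose that \eqref{eq:closing} holds.  Then the
solution defines a real-analytic metric \eqref{eq:ansatz} on
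\(S^{2p+1}\times S^q\), with \(\ell=2T\) and \(\Ric(g)=\lambda g\).
\end{lemma}

\begin{proof}
Together with \(H(T)=0\), the conditions \eqref{eq:closing} give
\(a'(T)=-b'(T)\).  The triple \(\bigl(b(\ell-t),a(\ell-t),c(\ell-t)\bigr)\)
solves the same equations as \((a,b,c)\) and has the same Cauchy data at \(T\).
Hence the solution exists on \((0,\ell)\), and
\begin{equation}\label{eq:symmetry}
a(t)=b(\ell-t),\qquad c(t)=c(\ell-t).
\end{equation}
The map
\[
(t,e_1,e_2)\longmapsto
\Bigl(\sin\frac{\pi t}{2\ell}\,e_1,\ \cos\frac{\pi t}{2\ell}\,e_2\Bigr)
\]
identifies \((0,\ell)\times S^p\times S^p\) with the complement of
\(\{0\}\times S^p\) and \(S^p\times\{0\}\) in \(S^{2p+1}\).  With
\(w=te_1\in\mathbb R^{p+1}\), the pair \((w,e_2)\) parametrizes a neighborhood
of \(\{0\}\times S^p\) analytically, and
\[
dt^2+a^2g_{S^p}
=\frac{a^2}{t^2}\,|dw|^2+\frac{1-a^2/t^2}{t^2}\,\langle w,dw\rangle^2 .
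\]
By \eqref{eq:radii}, these two coefficients and \(b^2,c^2\) are analytic
functions of \(t^2=|w|^2\), and \(a^2/t^2=1\) at \(w=0\).  So \(g\) extends as an
analytic metric across \(t=0\).  By \eqref{eq:symmetry}, the same holds at
\(t=\ell\).  The Einstein equation extends by continuity.
\end{proof}

\section{Existence of the sequence of Einstein metrics}\label{sec:existence}

We now combine the information on the four edges.  We use the following form of
the Poincar\'e--Miranda theorem \cite{Kulpa}.

\begin{quote}
Let \(\Phi_1,\Phi_2\) be continuous real functions on
\([\alpha_1,\beta_1]\times[\alpha_2,\beta_2]\).  Suppose that, for \(j=1,2\), we
have \(\Phi_j\ge0\) where the \(j\)-th coordinate equals \(\alpha_j\), and
\(\Phi_j\le0\) where it equals \(\beta_j\).  Then \(\Phi_1\) and \(\Phi_2\) have
a common zero.
\end{quote}

\begin{theorem}[Existence]\label{thm:existence}
Let \(D\le8\).  For every sufficiently large integer \(k\) there are parameters
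\[
0<\lambda_k<\gamma_k<1,\qquad \Theta(\lambda_k,\gamma_k)=2\pi k,
\]
whose solution satisfies \eqref{eq:closing}.  Moreover, \(\lambda_k\to0\) as
\(k\to\infty\).
\end{theorem}

\begin{proof}
Let \(2\pi k>\max_{\gamma\in[0,1]}\Theta(\frac12,\gamma)\).  By
Proposition~\ref{prop:winding}, there is \(\eps\in(0,\frac12)\) with
\(\Theta(\eps,\gamma)>2\pi k\) for all \(\gamma\in[0,1]\).  For
\((\lambda,\sigma)\in[\eps,\frac12]\times[0,1]\), take the solution with
parameters \(\lambda\) and
\[
\gamma=(1-\sigma)\mu\lambda+\sigma\in[\mu\lambda,1],
\]
and define the continuous functions
\[
\Phi_1=\Theta-2\pi k,\qquad
\Phi_2=x_3(T)+\sigma\min\{\zeta'(T),0\}.
\]
Then \(\Phi_1>0\) for \(\lambda=\eps\) and \(\Phi_1<0\) for \(\lambda=\frac12\).
For \(\sigma=0\), Proposition~\ref{prop:bottom} gives \(\Phi_2>0\).  For
\(\sigma=1\), Lemma~\ref{lem:top} and \(p<D\) give
\[
\Phi_2=-\frac pD\,\zeta'(T)+\min\{\zeta'(T),0\}\le0 .
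\]
So \(\Phi_1\) and \(\Phi_2\) have a common zero.  Let \((\lambda_k,\gamma_k)\)
be the corresponding parameters.

By \eqref{eq:level}, this solution has \(a(T)=b(T)\) and \(\zeta'(T)>0\).  Hence
\(x_3(T)=\Phi_2=0\), which proves \eqref{eq:closing}.  We have
\(\gamma_k\ge\mu\lambda_k>\lambda_k\), and Lemma~\ref{lem:top} excludes
\(\gamma_k=1\).  Finally, \(\Theta\) is bounded on
\([\lambda_0,1]\times[0,1]\) for each \(\lambda_0>0\), so \(\lambda_k\to0\).
\end{proof}

\section{Distinctness and comparison with known metrics}\label{sec:distinct}

Let \(g_k\) be the metric on \(M\) given by Theorem~\ref{thm:existence} and
Lemma~\ref{lem:reflection}.  The remaining assertions follow from its curvature
operator \(\mathcal R\) at a point \(o\) of the orbit \(t=0\).  Write
\[
T_oM=N\oplus B\oplus C,\qquad \dim N=p+1,\quad\dim B=p,\quad\dim C=q,
\]
where \(N\) is normal to the orbit and \(B,C\) are tangent to its two factors.

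\begin{lemma}[Curvature at the singular orbit]\label{lem:curvature}
The kernel of \(\mathcal R\) is \(B\wedge C\), and the eigenspace of its smallest
eigenvalue is \(N\wedge B\).  Every isometry fixing \(o\) preserves each of \(N\),
\(B\) and \(C\).
\end{lemma}

\begin{proof}
We drop the index \(k\) and let \(t\to0\) in \eqref{eq:curvature}.  The spaces
\(\mathbb R\partial_t\oplus E_1\), \(E_2\), \(E_3\) tend to \(N\), \(B\), \(C\).
By \eqref{eq:initial} and \eqref{eq:radii}, \(\mathcal R\) acts by the scalars
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c|c|c}
N\wedge B&N\wedge C&B\wedge C&\Lambda^2B&\Lambda^2C&\Lambda^2N\\ \hline
\dfrac{\lambda-1}{p+1}&\dfrac{\lambda-\gamma}{p+1}&0&
\dfrac1{p-1}&\dfrac{\gamma}{q-1}&-a'''(0)
\end{array}
\]
Since \(\lambda<\gamma<1\), the first entry is smaller than the second, and the
second is negative.  The last entry is then positive, because \(\Ric>0\) on
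\(N\).  This proves the first assertion.

An isometry fixing \(o\) preserves the eigenspaces \(N\wedge B\) and
\(B\wedge C\).  The smallest subspaces of \(T_oM\) whose second exterior powers
contain them are \(N\oplus B\) and \(B\oplus C\), so these are preserved too.
Their intersection is \(B\), and their orthogonal complements are \(C\) and
\(N\).
\end{proof}

\begin{proposition}[Comparison with known metrics]\label{prop:comparison}
The metric \(g_k\) is
\begin{enumerate}[label=(\roman*),nosep]
\item not homogeneous;
\item not homothetic to a Riemannian product;
\item not homothetic to a two-summand B\"ohm metric.
\end{enumerate}
\end{proposition}

\begin{proof}
The conclusions of Lemma~\ref{lem:curvature} are unaffected by scaling.

(i) At \(t=T\) we have \(x_3=0\).  By \eqref{eq:curvature}, the kernel of the
curvature operator there contains \((E_1\oplus E_2)\wedge E_3\), which has
dimension \(2pq\).  At \(o\) the kernel has dimension \(pq\).

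(ii) A product structure would give a splitting \(T_oM=U_1\oplus U_2\) into
nonzero subspaces with
\[
U_1\wedge U_2\subset\ker\mathcal R\subset\Lambda^2(B\oplus C).
\]
Every plane spanned by a vector of \(U_1\) and a vector of \(U_2\) would then lie
in \(B\oplus C\).  This gives \(T_oM=B\oplus C\), which is false.

(iii) Consider an \(\SO(m+1)\times\SO(l+1)\)-invariant metric on
\(S^{m+1}\times S^l\), with \(m,l\ge2\).  Every point is fixed by a copy of
\(\SO(m)\times\SO(l)\), which acts on the tangent space as the sum
\(\mathbb R\oplus\mathbb R^m\oplus\mathbb R^l\) of three irreducible real
representations.  Any splitting into three nonzero invariant subspaces therefore
has a summand of dimension one.  If the metric were homothetic to \(g_k\), then
\(N\oplus B\oplus C\) would be such a splitting, by Lemma~\ref{lem:curvature}.
But all its summands have dimension at least two.
\end{proof}

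\begin{proof}[Proof of Theorem A]
The rescaled metrics \(\hat g_k=(\lambda_k/D)\,g_k\) are real analytic, have the
form \eqref{eq:ansatz}, and satisfy \(\Ric(\hat g_k)=D\hat g_k\).  By
Proposition~\ref{prop:comparison}, they have cohomogeneity exactly one, and none
is homothetic to a product or to a two-summand B\"ohm metric.  A plane in \(B\)
has \(\hat g_k\)-sectional curvature
\[
\frac{D}{(p-1)\lambda_k}\longrightarrow\infty .
\]
We may therefore pass to a subsequence along which the maximum of the sectional
curvature is strictly increasing.  Its members are pairwise non-isometric.
Finally, the pairs with \(p,q\ge2\) and \(2p+q\le8\) are \((2,2)\), \((2,3)\),
\((2,4)\) and \((3,2)\), which give the four manifolds listed.
\end{proof}

\end{document}
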